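\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\VV}{\mathbb V}
\newcommand{\BB}{\mathbb B}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\check{\mathfrak k}}
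\newcommand{\Sy}{\mathfrak S}
\newcommand{\ba}{\mathbf a}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\ccap}{\mathsf{cap}}
\newcommand{\ccup}{\mathsf{cup}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Lagrangian construction of the Howe dualities\\ for the classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be $GL_n$, $O_n$ or $Sp_{2n}$, and let $\g'$ be any of the Lie algebras or superalgebras that Howe pairs with $G$. We realize the Fock space of $(G,\g')$, with both actions, in the top Borel--Moore homology of a fibred product over a nilpotent cone. There is no restriction on the ranks. A stratification of this variety gives the isotypic components, and it provides bases of cycles for the irreducible $\g'$-modules that occur. The construction contains Wang's lagrangian construction of the $(gl_n,gl_m)$-duality and answers his question about the other Howe dualities.
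\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $G$ be one of the complex groups $GL_n$, $O_n$, $Sp_{2n}$. We refer to the three cases as (GL), (O) and (Sp). Let $V$ be the natural module and $N=\dim V$. Let $U$ be a finite dimensional superspace, or in case (GL) a pair $U^+,U^-$ of superspaces. The Fock space is the supersymmetric algebra
\[
 \F=S(V\otimes U),\qquad\text{respectively}\qquad
 \F=S(V\otimes U^+\oplus V^*\otimes U^-).
\]
The $G$-invariant quadratic differential operators on $\F$ form a Lie superalgebra $\g'$. Howe's theorem \cite[Theorem 8]{H1} states that
\begin{equation}\label{eq_howe}
 \F=\bigoplus_{\sigma}V_\sigma\otimes L_\sigma ,
\end{equation}
where the $V_\sigma$ are distinct irreducible $G$-modules and the $L_\sigma$ are distinct irreducible $\g'$-modules. For even $U$ the pairs are $(GL_n,gl_{p+q})$, $(O_n,sp_{2m})$ and $(Sp_{2n},so_{2m})$, and the $L_\sigma$ are unitary lowest weight modules. For odd $U$ one obtains the skew dualities, such as $(O_n,so_{2m})$ and $(Sp_{2n},sp_{2m})$, cf.\ \cite{H2}. In general $\g'$ is general linear or orthosymplectic.

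Wang \cite{W} treated case (GL) with $U^+=\C^m$ and $U^-=0$. Building on Ginzburg's work \cite{G}, he realized $S^d(\C^n\otimes\C^m)$ in the top homology of a fibred product of two cotangent bundles over the nilpotent cone of $gl_d$. The irreducible components give a basis, and the nilpotent orbits locate the isotypic components. He asked for such a construction of the other Howe dualities. Recently Yang \cite{Y} extended it to the pairs $(gl_{m|n},gl_{k|l})$ acting by polynomial representations. Flag varieties of other types lead to dualities between Schur algebras of those types or between coideal subalgebras \cite{BKLW,LX,LXY}, and not to Howe's orthogonal and symplectic pairs. In all these constructions both members of the pair preserve the degree, so that the problem is finite dimensional. To our knowledge Wang's question has remained open for $O_n$, for $Sp_{2n}$, and for the oscillator representation of $(GL_n,gl_{p+q})$.

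New varieties are needed for this. For example, Wang's basis of $S^2\C^n$ consists of monomials, and for $n\ge3$ neither of the two $O_n$-isotypic components is spanned by monomials. We replace the first cotangent bundle by a variety $\cM$ of paths of lattices. It lies in a convolution variety $Y$ over the affine Grassmannian $\Gr$ of an auxiliary group, which in degree $d$ is $GL_d$, $GSO_{2d}$ or $SO_{2d+1}$. It maps to a nilpotent cone $\cN$ of type $A$, and we form
\[
 Z=\cM\times_{\cN}\cE .
\]
Here $\cE$ is the second factor used by Wang, or Yang's version of it if $U$ has an odd part. We take the disjoint union over all degrees. In Wang's case $Z$ is exactly his variety.

The first result (Theorem~\ref{th_main}) identifies the top homology $H(Z)$ with $\F$, so that the following diagram commutes:
\[
 \begin{array}{ccccc}
 \C[G]&\looparrowright&\F&\looparrowleft&U(\g')\\
 \downarrow&&\parallel&&\downarrow\\
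 \prod_d H(Y_d\times_{\Gr}Y_d)&\looparrowright&H(Z)&\looparrowleft&
 \langle\mathsf E_{ij},\mathsf D_{ij},\mathsf R_{ij}\rangle .
 \end{array}
\]
The looped arrows are actions. The algebra on the left acts by convolution, and so do the operators $\mathsf E_{ij}$, which are cycles on $\cE\times_\cN\cE$. The operators $\mathsf D_{ij}$ and $\mathsf R_{ij}$ lower and raise the degree by two. They are composites of convolutions and two explicit intersection operations on cycles. For even $U$ the components of $Z$ of top dimension form a $\Z$-basis of the divided power algebra.

The second result (Theorem~\ref{th_iso}) makes (\ref{eq_howe}) visible in $Z$. We can also write $Z=Y\times_\Gr X$. The orbits in $\Gr$ which matter are indexed by the $\sigma$, and (\ref{eq_howe}) becomes
\[
 H(Z)\cong\bigoplus_\sigma H(Y^\sigma)\otimes H(X^\sigma),\qquad
 H(Y^\sigma)\cong V_\sigma,\quad H(X^\sigma)\cong L_\sigma .
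\]
Here $Y^\sigma$ is a fibre of $Y$ and $X^\sigma$ is a stratum of $X$. No stable range is assumed. Along the way we construct Brauer's duality on tensor space in terms of cycles (Theorem~\ref{th_brauer}).

The proofs use the geometric Satake equivalence \cite{MV}. Howe's theorem is also an input; we realize it and do not reprove it. In type $A$, the link between convolution varieties and skew Howe duality is due to Mirkovi\'c and Vybornov \cite{MVy}; see also \cite{CKL,CK}. The bases of tensor products that we use were introduced in \cite{GS} and studied in \cite{BGL}. Our reductions to rank one follow the method of \cite{BG,Va,BKK} for Chevalley generators and of \cite{AHR} for the Springer action. The idea that $so_n$ should act on self-dual objects through the generators of the symmetric pair $(sl_n,so_n)$ appears in \cite{Li}. We do not treat $q$-deformations, or pairs in which $G$ is itself a supergroup.

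Sect.~\ref{sec_var} introduces the varieties and proves their dimension property. Sect.~\ref{sec_brauer} constructs Brauer duality. Sect.~\ref{sec_howe} deduces the two main results.

\section{The variety $Z$}\label{sec_var}

We write $H_k(X)$ for Borel--Moore homology with complex coefficients and $\omega_X$ for the dualizing complex. Varieties may be disjoint unions of pieces of different dimensions. Degrees and shifts are then taken piece by piece. Let $A\to S$ be proper, with $A$ a rational homology manifold. Then $H_\bullet(A\times_SA)$ is the Ext algebra of the direct image of $\C_A$. For any $X\to S$, the induced action on $H_\bullet(A\times_SX)$ is convolution along $A$; see \cite[\S8.6]{CG} and \cite[Appendix A]{Y}. We turn right actions into left actions by transposing correspondences.

A \emph{degree} is an integer $d\ge0$. In case (GL) it is a pair $(d^+,d^-)$, and we also write $d$ for $d^++d^-$. Let $D=\C^d$, with basis $w_1,\dots,w_d$. The following table defines a connected reductive group $K$ and, for $b\in\Z^d$, a coweight $t^b$ of its diagonal torus $T$. The orthogonal spaces carry their split forms, and $\kk$ is the Lie algebra of the Langlands dual group $\check K$.
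\[
\begin{array}{c|c|c|c|c|c}
 &\text{space}&K&\kk&t^b\text{ on }w_i&t^b\text{ on }w_i^*\\ \hline
 \text{(GL)}&D&GL_d&gl_d&t^{b_i}&\\
 \text{(O)}&D\oplus D^*&GSO_{2d}&so_{2d}\oplus\C&t^{b_i}&t^{n-b_i}\\
 \text{(Sp)}&D\oplus\C\oplus D^*&SO_{2d+1}&sp_{2d}&t^{b_i-n}&t^{n-b_i}
\end{array}
\]
We add a subscript $d$ when the degree varies. For $d=0$ the varieties $Y$ and $Z$ defined below are points.

Let $B$ be the Borel subgroup fixing the subspaces $\langle w_1,\dots,w_i\rangle$. We call positive the roots that do \emph{not} occur in $B$, and write $\rho$ for their half sum. The simple coroots are $\alpha_i=\varepsilon_{i+1}-\varepsilon_i$ for $i<d$, together with $\alpha_d=-\varepsilon_{d-1}-\varepsilon_d$ in case (O) if $d\ge2$, and $\alpha_d=-2\varepsilon_d$ in case (Sp). The unipotent radical of a parabolic subgroup $P$ is $P^u$.

The affine Grassmannian $\Gr=K((t))/K[[t]]$ is a set of lattices, with base point the standard lattice $L_0$. Its $K[[t]]$-orbits $\Gr^\lambda$ are indexed by dominant coweights. They have dimension $2\rho(\lambda)$, are simply connected, and have connected stabilizers. Put $S_\nu=B^u((t))\,t^\nu$. We use the following facts from \cite{MV}; see also \cite{BR}, in particular for (S3).

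\begin{enumerate}
\item[(S1)] Convolution $*$ of complexes constructible along the orbits is perverse $t$-exact. Total cohomology is a tensor equivalence from the perverse ones to $\check K$-modules, taking $\IC_\lambda$ to the irreducible module of highest weight $\lambda$. There is also such an equivalence over $\Z$, with $\check K$ split.
\item[(S2)] $S_\nu\cap\Gr^\lambda$ is empty or of pure dimension $\rho(\lambda-\nu)$. The $\nu$-weight space of a perverse sheaf $\cA$ is $H^{2\rho(\nu)}_{S_\nu}(\cA)$.
\item[(S3)] Let $P\supset B$ be parabolic with Levi subgroup $J\supset T$, and consider $\Gr\xleftarrow{p}\Gr_P\xrightarrow{q}\Gr_J$. The functor $\CT_J=q_*p^!$, shifted by $2(\rho-\rho_J)(\nu)$ on the component of $t^\nu$, is $t$-exact. It corresponds to restriction to $\check J$, the weight spaces being identified by base change.
\end{enumerate}
Recall that $q$ is the limit under a central one-parameter subgroup of $J$.

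Given a variety $f:X\to\Gr$, put $X^\lambda=f^{-1}(\Gr^\lambda)$. We say that $X$ has \emph{index} $k$ if
\[
 2\dim X^\lambda\le 2\rho(\lambda)+k\qquad\text{for all }\lambda .
\]
The index is regarded as part of the data. We give $\{t^\lambda\}$ the index $-2\rho(\lambda)$ and $\overline{\Gr^\lambda}$ the index $2\rho(\lambda)$. By (S2), the part of $S_\nu$ in a closed finite union of orbits has index $-2\rho(\nu)$. Let $\pi:Y\to\Gr$ be proper and $K[[t]]$-equivariant of index $\delta$, and let $X$ have index $k$. Then $2\dim (Y\times_\Gr X)\le\delta+k$, and we put
\[
 H(Y\times_\Gr X)=H_{\delta+k}(Y\times_\Gr X),\qquad
 H(X^\lambda)=H_{2\rho(\lambda)+k}(X^\lambda).
\]
These spaces have bases consisting of the irreducible components which attain the bound. We call them \emph{top components}, and their $\Z$-span defines the integral structure. In particular $H(\pi^{-1}t^\lambda)$ and $H(Y_\nu)$ are defined, where $Y_\nu=\pi^{-1}(S_\nu)$.

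\begin{lemma}\label{lem_index}
Put $\cA_Y={}^pH^0(\pi_*\omega_Y[-\delta])$ and $F_X(\cA)=H^{-k}(X,f^!\cA)$. Then $\pi_*\omega_Y[-\delta]$ lies in ${}^pD^{\ge0}$, we have $\cA_Y=\bigoplus_\lambda H(\pi^{-1}t^\lambda)\otimes\IC_\lambda$, and
\[
 H(Y\times_\Gr X)=F_X(\cA_Y)=\bigoplus_\lambda H(\pi^{-1}t^\lambda)\otimes H(X^\lambda).
\]
If $A$ is a closed union of orbits, the top components lying over $A$ span the sum of the terms with $\Gr^\lambda\subset A$. The top components whose generic point lies over $\Gr^\lambda$ correspond to pairs of top components of $\pi^{-1}t^\lambda$ and $X^\lambda$.
\end{lemma}

\begin{proof}
Let $\cD\in{}^pD^{\ge a}$ be constructible along the orbits. Its $!$-restriction to $\Gr^\lambda$ is an iterated extension of complexes $\omega[-2\rho(\lambda)-c]$ with $c\ge a$. Such a complex contributes $H_{2\rho(\lambda)+c-i}(X^\lambda)$ to $H^i(X,f^!\cD)$. Hence $H^i(X,f^!\cD)=0$ for $i<a-k$. It follows that $F_X(\cD)=F_X({}^pH^0\cD)$ for $\cD\in{}^pD^{\ge0}$.

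The costalk of $\pi_*\omega_Y[-\delta]$ at $t^\lambda$ has cohomology $H_{\delta-i}(\pi^{-1}t^\lambda)$ in degree $i$. This vanishes for $i<2\rho(\lambda)$, so the complex lies in ${}^pD^{\ge0}$. Base change now gives $H(Y\times_\Gr X)=F_X(\cA_Y)$. The choice $X=\{t^\lambda\}$ computes the multiplicity space of $\IC_\lambda$ in $\cA_Y$. The choice $Y=\overline{\Gr^\lambda}$ gives $F_X(\IC_\lambda)=H(X^\lambda)$, because the smaller orbits carry no top components. This proves the formula. It is functorial for closed embeddings in $X$, and applying it to $f^{-1}(A)$ gives the next assertion. The last one holds because $Y\times_\Gr X^\lambda\to X^\lambda$ is a bundle with fibre $\pi^{-1}t^\lambda$ and connected structure group.
\end{proof}

We now define the varieties of \emph{paths} $Y\subset\tY$. A path is a sequence of lattices starting at $L_0$, whose steps are grouped into $n$ consecutive \emph{blocks}.

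In cases (GL) and (O), $Y=\tY$ consists of the chains
\[
 L_0\supset L_1\supset\dots\supset L_n,\qquad tL_{i-1}\subset L_i .
\]
In case (O) we require that the dual lattice of $L_i$ is $t^{-i}L_i$. Each step is a block.

In case (Sp), $\tY$ is a disjoint union over $(k_1,\dots,k_n)\in\{0,\dots,2d\}^n$. Its points are the sequences of self-dual lattices $L_0,L_1,\dots,L_{k_1+\dots+k_n}$ with $\dim L_j/(L_j\cap L_{j-1})=1$. The $i$-th block has $k_i$ steps. The closed subvariety $Y$ is defined by the condition that $tL\subset L'$ for any two lattices $L,L'$ of the same block, its two ends included.

Each step runs over a minuscule orbit: a Grassmannian, a maximal orthogonal Grassmannian, or a quadric. So $\tY$ is smooth and projective, and the end point map $\pi:\tY\to\Gr$ is semismall \cite{MV}. We give $\tY$ and $Y$ the index $\delta=\dim\tY$. Put $\Omega=\{0,\dots,N\}^d$, and let $\Gr^\Omega$ be the union of the orbits of the $t^b$ with $b\in\Omega$. It is closed and contains $\pi(Y)$.

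Let $Q\supset B$ be the stabilizer of $D$, or in case (GL) of $\langle w_1,\dots,w_{d^+}\rangle$. Its Levi subgroup $M$ is $GL_{d^+}\times GL_{d^-}$, $GL_d\times\C^*$ or $GL_d$ in the three cases. Let $\cN$ be the nilpotent cone of $M$, let $\mathfrak n$ be the Lie algebra of $B^u\cap M$, and let $\Sy$ be the Weyl group of $M$. Put
\[
\begin{array}{lll}
 \mu=(1^d),& j(x)=(1-x/t)\,t^\mu&\text{in cases (O), (Sp)},\\[2pt]
 \mu=(1^{d^+},(n-1)^{d^-}),& j(x^+,x^-)=(1-x^+/t)(1+x^-/t)^{-1}t^\mu&\text{in case (GL)}.
\end{array}
\]
The coweight $\mu$ is central in $M$. By Lusztig \cite{Lu}, $j$ is an $M$-equivariant open embedding of $\cN$ into the connected component of $t^\mu$ in $\Gr^\Omega\cap\Gr_M$. Let $P$ be a standard parabolic subgroup of $M$, and let $x$ be a nilpotent element of its Levi subalgebra. Comparing attracting sets, we obtain
\begin{equation}\label{eq_attr}
 \Gr^\Omega\cap P^u((t))\,j(x)=j(x+\mathfrak p^u).
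\end{equation}
We define
\[
 \cC=\Gr^\Omega\cap Q^u((t))\,j(\cN),\qquad \cM=\pi^{-1}(\cC)\subset Y .
\]
Both map $M$-equivariantly to $\cN$. By (\ref{eq_attr}), the preimage of $\mathfrak n$ in $\cC$ is $S_\mu\cap\Gr^\Omega$.

Choose a homogeneous basis of $U$, indexed by an ordered set $I$. For $\ba\in\Z_{\ge0}^I$ with sum $d$, let $\cE_\ba$ be the variety of pairs $(x,F)$ of the following kind: $x\in\cN$, and $F$ is an $x$-stable flag in $D$ with $\dim F_i/F_{i-1}=a_i$, such that $xF_i\subset F_{i-1}$ for every even basis vector $i$. In case (GL) we have $I=I^+\sqcup I^-$ with $I^+<I^-$, and $\cE_\ba$ is the product of two such varieties, of degrees $d^+$ and $d^-$. It is a rational homology manifold, proper and semismall over $\cN$ \cite{BM,Y}. For even $U$ it is the cotangent bundle of a partial flag variety. Our main objects are
\[
 X_\ba=\cC\times_\cN\cE_\ba,\qquad
 Z_\ba=\cM\times_\cN\cE_\ba=Y\times_\Gr X_\ba,\qquad
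 Z=\bigsqcup_\ba Z_\ba .
\]

\begin{proposition}\label{prop_dim}
The variety $X_\ba$ has index $\dim\cE_\ba-2\rho(\mu)$.
\end{proposition}

\begin{proof}
Let $\mathbb O\subset\cN$ be an orbit. The fibres of $\cC\cap\Gr^\lambda\to\cN$ over $\mathbb O$ all have the same dimension $h$. We have $\dim(\mathbb O\cap\mathfrak n)=\frac12\dim\mathbb O$ \cite[\S3.3]{CG}, so (S2) gives $h\le\rho(\lambda-\mu)-\frac12\dim\mathbb O$. By semismallness the preimage of $\mathbb O$ in $\cE_\ba$ has dimension at most $\frac12(\dim\cE_\ba+\dim\mathbb O)$. Add the two bounds.
\end{proof}

This defines $H(Z)=\bigoplus_\ba H(Z_\ba)$. The variety $Z_\ba$ is an $M$-homogeneous bundle over the variety of flags $F$. Let $Z^0_\ba$ be its fibre over the standard flag.

\begin{proposition}\label{prop_lag}
Let $U$ be even. The top components of $Z_\ba$ correspond to those top components of $Y_\mu$ which lie in $Z_\ba^0$. If $n\ge2$, or in case (Sp), these are lagrangian subvarieties of a smooth symplectic variety $\mathcal W$ with $\cM\subset\mathcal W\subset\tY$.
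\end{proposition}

\begin{proof}
The fibre $Z^0_\ba$ is the closed subset of $Y_\mu$ where $x$ lies in the nilradical attached to $\ba$. The base has dimension $\frac12\dim\cE_\ba$ and connected stabilizers. This gives the first claim.

Under the stated hypothesis $\mu$ is dominant. Let $K_1$ be the kernel of $K[t^{-1}]\to K$, and let $\mathcal W\subset\tY$ be the preimage of the slice $K_1t^\mu$. By \cite[Theorem 2.9]{KWWY} it is smooth and symplectic, of dimension $\delta-2\rho(\mu)$, and $T$ preserves the form. It is $M$-stable and contains $\tY_\mu$ \cite[proof of Proposition 2.6]{KWWY}, so it contains $\cM=M\cdot Y_\mu$. The variety $\tY_\mu$ is a union of attracting cells of isolated fixed points for a one-parameter subgroup of $T$. An invariant $2$-form vanishes on such a cell. The top components have half the dimension of $\mathcal W$, so they are lagrangian.
\end{proof}

\begin{remark}
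For $GL_1$ and $O_1$ the variety $Y_\mu$ is a single affine space, which one may regard as the zero section of its cotangent bundle. If $U$ has an odd part, refine the odd steps of $F$ to complete flags. This gives a proper surjection onto $Z_\ba$ from a variety of even type with the same dimension bound. So in all cases our basic cycles come from lagrangian ones.
\end{remark}

\begin{example}
In case (GL) let $U^+=\C^m$ be even and $U^-=0$. Then $L_n=(t-x)L_0$, and $L_0/L_n$ is $\C^d$ with $t$ acting as $x$. The $L_i/L_n$ form an $n$-step flag which is strictly lowered by $x$. So $\cM$ and $Z$ are the varieties ${}^n\cM$ and ${}^nZ^m$ of \cite{W}.
\end{example}

\begin{example}\label{ex_orth}
In case (O) the points of $\cC$ are the pairs of matrices
\[
 (x,\xi)\in gl_d\times\Lambda^2\C^d,\qquad x^n=0,\quad x\xi=\xi x^{T}.
\]
Indeed, put $A=(t-x)D[[t]]$, with dual lattice $A^\vee\subset D^*((t))$. The lattices in $Q^u((t))j(x)$ are $\{(a+\beta a',t^na')\mid a\in A,\ a'\in A^\vee\}$. Here $\beta:D^*((t))\to D((t))$ is skew, and is taken modulo those maps for which $\beta A^\vee\subset A$. Such a lattice lies in $L_0$ if and only if $x^n=0$ and $\beta A^\vee\subset D[[t]]$. Then $\beta$ induces a skew $t$-linear map $\xi:A^\vee/D^*[[t]]\to D[[t]]/A$. By diagonalizing $A$ one sees that every such map occurs exactly once.
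\end{example}

\section{Lagrangian construction of Brauer duality}\label{sec_brauer}

Fix a basis $v_1,\dots,v_N$ of $V$, orthonormal in case (O) and symplectic in case (Sp). Let $\gamma$ be its Gram matrix. In case (GL) we use the dual basis of $V^*$ and put $\gamma=1$. The basis splits $V$ into $n$ lines or symplectic planes $V^{(i)}$. Consider
\[
 \Lambda_d=\Lambda(V\otimes\C^d)=\bigotimes_{i=1}^n\Lambda(V^{(i)}\otimes\C^d)
 =\bigoplus_{b\in\Omega}\Lambda^{b_1}V\otimes\dots\otimes\Lambda^{b_d}V .
\]
By Howe's theorem for odd $U$, the actions of $G$ and $\kk$ on $\Lambda_d$ generate each other's commutants. The tensor product is one of $\kk$-modules, and the direct sum is the weight decomposition. For $i<d$ the Chevalley generator $e_{\alpha_i}$ is the polarization operator from the $i$-th exterior factor to the next. The generator $e_{\alpha_d}$ contracts with the form, between the last two factors in case (O) and within the last factor in case (Sp). In case (GL) we twist the action of $G$ by $\det^{-d^-}$. The $\mu$-weight space is then the $G$-module
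\[
 \T^d=V^{\otimes d},\qquad\text{respectively}\qquad
 \T^d=V^{\otimes d^+}\otimes V^{*\otimes d^-}.
\]

Put $d'=d-2$, or $d'=(d^+-1,d^--1)$ in case (GL), when this is a degree. For $b\in\Omega_{d'}$ put $\hat b=(0,0,b)$, or $\hat b=(0,b,n)$ in case (GL). We identify $\Lambda_{d'}$ with the sum of the weight spaces $\hat b$ of $\Lambda_d$. This respects $G$ and the Chevalley generators of $\kk_{d'}$. The corresponding Levi subgroup of $K_d$ is $M'=(\C^*)^2\times K_{d'}$.

A $T$-fixed path is a sequence $\eta=(\eta_1,\eta_2,\dots)$ of coweights. We record them by their exponents on $D$. Thus $\eta_j\in\{0,1\}^d$ in cases (GL) and (O), and $\eta_j=\pm\varepsilon_i$ in case (Sp). The cell $C_\eta\subset\tY$ is defined by $L_j\in S_{\eta_1+\dots+\eta_j}$ for all $j$. It is an iterated bundle of Schubert cells, of dimension $\delta/2-\rho(\sum\eta_j)$. So the closures $[C_\eta]$ with $\sum\eta_j=\nu$ form a basis of $H(\tY_\nu)$.

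We extend a path $\eta$ of degree $d'$ to a path $\hat\eta$ of degree $d$ as follows. Replace each $\eta_j$ by $(0,\eta_j,1)$ in case (GL), and by $(0,0,\eta_j)$ otherwise. In case (Sp), also append the two steps $-\varepsilon_2,-\varepsilon_1$ at the end of every block. Define
\[
 \tau:H(\tY_{d,\hat b})\longrightarrow H(\tY_{d',b})
\]
by $[C_{\hat\eta}]\mapsto[C_\eta]$, all other basis vectors going to zero.

\begin{proposition}\label{prop_skew}
There are $\kk$-isomorphisms $\Psi_d:\bigoplus_bH(Y_{d,b})\to\Lambda_d$, defined over $\Z$, with the following properties.
\begin{enumerate}
\item[1)] The space $H(Y\times_\Gr Y)$ is an algebra under convolution along $\tY$, and $\Psi_d$ identifies it with $\End_{\kk}(\Lambda_d)$. So there is a surjective homomorphism $\phi:\C[G]\to H(Y\times_\Gr Y)$.
\item[2)] The map $\tau$ restricts to an isomorphism $H(Y_{d,\hat b})\to H(Y_{d',b})$, on which $\Psi_{d'}\tau=\Psi_d$.
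\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1.} The sheaf $\cP=\cA_{\tY}$ is a sum of convolutions of constant sheaves on minuscule orbits. Its cohomology is the corresponding sum of tensor products, and $\End\cP=H(\tY\times_\Gr\tY)$. In case (Sp) the factors are copies of the natural module $\VV$ of $sp_{2d}$. Let $e\in\End\cP$ be the idempotent which antisymmetrizes within each block. We claim that
\begin{equation}\label{eq_idem}
 \cA_Y=e\cP,\qquad H(Y\times_\Gr Y)=e(\End\cP)e .
\end{equation}
In the other two cases this holds with $e=1$.

For an interval $J=[r,s]$ within a block, let $Y^J\subset\tY$ be defined by $tL_r\subset L_s$. By self-duality this condition is symmetric in $r$ and $s$. It says that the relative position of $L_r,L_s$ lies in the closed union $A$ of those orbits whose coweights have entries $0,\pm1$. Write $\cP=\cP_1*\cP_2*\cP_3$, where $\cP_2$ accounts for the steps in $J$, and let $i$ be the inclusion of $A$. Then $\pi_*\omega_{Y^J}[-\delta]=\cP_1*i_*i^!\cP_2*\cP_3$. By (S1), $\cA_{Y^J}=e_J\cP$, where $e_J$ is induced by the central projector of $\cP_2$ onto its summands supported on $A$. That projector vanishes outside $A$, so the cycle $e_J$ is supported on $Y^J\times Y^J$.

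By Lemma~\ref{lem_index}, the multiplicity spaces of $\cA_{Y^J}$ are spanned by those top components of the fibres which lie in $Y^J$. Hence $\cA_Y=\bigcap_Je_J\cP$. All weights of $\Lambda^k\VV$ have entries $0,\pm1$, so $e=e_Je=ee_J$. If $J$ has two steps, $e_J$ is the antisymmetrizer, because $S^2\VV$ is irreducible and has a weight with an entry $2$. Therefore $\cA_Y=e\cP$. Every cycle in $e(\End\cP)e$ is supported on all the $Y^J\times Y^{J'}$, hence on $Y\times Y$. By Lemma~\ref{lem_index}, $H(Y\times_\Gr Y)$ has dimension $\dim\End\cA_Y$. This proves (\ref{eq_idem}).

Thus $\bigoplus_bH(Y_b)=\BB_d^{\otimes n}$ and $H(Y\times_\Gr Y)=\End_{\kk}(\BB_d^{\otimes n})$. Here the module $\BB_d$ of one block is the sum of the exterior powers of $\C^d$, of the two half-spin modules, or of the exterior powers of $\VV$. We call these summands its \emph{pieces}.

\emph{Step 2.} Let $u_\eta=u_{\eta_1}\otimes u_{\eta_2}\otimes\cdots$ be the tensor product of Schubert classes. The tensor structure is defined by fusion, so the cycle $u_\eta$ has the following description \cite{MV,BGL}. Deform $\tY$ by making the $j$-th modification at $t=z_j$. For distinct $z_j$ the deformed variety is a product of minuscule orbits, and $u_\eta$ is the specialization of the product of Schubert cells. The $u_\eta$ and the $[C_\eta]$ are related by a unitriangular integral matrix \cite{BGL}. Since $H(Y_b)$ is spanned by some of the $[C_\eta]$, its lattice consists of the integral tensors that it contains. So the integral structure comes from the basis of $\BB_d$ formed by the Schubert classes, or in case (Sp) by their wedge products.

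We claim that on $H(Y_{\hat b})$ the map $\tau$ is also given by $u_{\hat\eta}\mapsto u_\eta$, the other tensors going to zero. Let $O$ be the union of the cells $C_{\hat\eta}$. It is an attracting set for the centre of $M'$ and an affine bundle over $\tY_{d'}$, and $C_{\hat\eta}$ is the preimage of $C_\eta$. The same is true in the deformation. In cases (GL) and (O) every fixed path of weight $\hat b$ has the form $\hat\eta$, and $O$ is a closed copy of $\tY_{d'}$. The claim follows in these cases.

In case (Sp), suppose that $u_\zeta$ occurs in an element of $H(Y_{\hat b})$. By antisymmetry, each block of $\zeta$ contains $-\varepsilon_1$ and $-\varepsilon_2$ once, and contains neither $\varepsilon_1$ nor $\varepsilon_2$. For a lattice in $S_\nu$, let $p_1$ be the first exponent of $\nu$ and $p_2$ the sum of the first two. At each lattice of $\zeta$, the numbers $p_1$ and $p_2$ are at most their values on $O$. Upper bounds on $p_1,p_2$ are closed conditions, also in the deformation, because $p_i$ is the colength of the intersection of the lattice with the span of $w_1,\dots,w_i$. In the closed set defined by these inequalities, $O$ is the open subset where all of them are equalities. Specialization commutes with restriction to open subsets and with flat pullback. Hence $u_\zeta|_O$ is the pullback of $u_\eta$ if $\zeta=\hat\eta$, and is zero otherwise. This proves the claim.

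So $\tau$ is a tensor product of one-block isomorphisms. These are $u_{\hat\eta}\mapsto u_\eta$, or in case (Sp) $y\wedge u_{-\varepsilon_2}\wedge u_{-\varepsilon_1}\mapsto y$. They commute with the Chevalley generators of $\kk_{d'}$, by (S3) for $M'$ applied to a single minuscule orbit.

\emph{Step 3.} Choose integral Chevalley generators of $\kk_d$ inductively, extending those of $\kk_{d'}$. They act on Schubert classes by matrices with entries $0,\pm1$. There are therefore isomorphisms $\psi_{d,i}:\BB_d\to\Lambda(V^{(i)}\otimes\C^d)$ sending basis vectors to monomials up to sign. In cases (GL) and (O) the pieces are minuscule, and we match vectors of equal weight. In case (Sp) we do this for $\VV=\C^d\oplus\C^{d*}$, take exterior powers, and apply the Hodge star $\Lambda(\C^{d*})\cong\Lambda(\C^d)$ to the second summand.

The inclusion $\Lambda_{d'}\subset\Lambda_d$ is a tensor product of $n$ inclusions which preserve monomials up to sign. By Step~2, $\psi_{d,i}$ and $\psi_{d',i}\tau$ differ by an automorphism of $\BB_{d'}$ which is diagonal with entries $\pm1$. The basis of each piece is connected by the Chevalley generators, so the sign is constant on each piece. Distinct pieces of $\BB_{d'}$ come from distinct pieces of $\BB_d$. We may thus remove the signs by changing $\psi_{d,i}$, inductively in $d$. Now take $\Psi_d=\bigotimes_i\psi_{d,i}$.
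\end{proof}

In cases (GL) and (O) the homomorphism $\phi$ has a simple form. The $i$-th \emph{Hecke correspondence} consists of the pairs of chains which agree except at $L_i$, with $L'_i\subset L_i$ of colength one in case (GL), and with $\dim L_i/(L_i\cap L_i')=1$ in case (O).

\begin{proposition}
Let $\mathbf e_{ij}$ be the matrix units of $\End V$. The element $\mathbf e_{i,i+1}\in gl_n$, respectively $\mathbf e_{i,i+1}-\mathbf e_{i+1,i}\in so_n$, acts by a sum with signs of the components of the $i$-th Hecke correspondence. The same holds for $\mathbf e_{i+1,i}\in gl_n$ and the transposed correspondence.
\end{proposition}

\begin{proof}
In terms of the odd generators $\theta_{ik}$ of $\Lambda_d$, the operator is $\sum_k\theta_{ik}\partial_{i+1,k}$, respectively $\sum_k(\theta_{ik}\partial_{i+1,k}+\partial_{ik}\theta_{i+1,k})$. It factors as $\BB\otimes\BB\to\BB\otimes\VV\otimes\BB\to\BB\otimes\BB$, where $\VV$ is a vector representation of $\kk$. The first map acts on the first factor and the second on the last two. So the cycle is supported on the Hecke correspondence.

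Fix two connected components of $Y$. The part of the correspondence between them is empty or irreducible of top dimension. Indeed, choosing $L_i,L_i',L_{i+1}$ in turn presents it as a tower of ordinary or orthogonal Grassmannian bundles. If it is not empty, it has a $T$-fixed point, which gives a matrix entry $\pm1$ of the operator. By (S1) over $\Z$, the operator and the fundamental class are then proportional primitive vectors in the same lattice. So they agree up to sign.
\end{proof}

We next construct the operations which change the degree. Let $\alpha$ be a simple coroot, and suppose that
\begin{equation}\label{eq_move}
 \nu-\alpha\in\Omega,\qquad\nu\in\Omega,\qquad\nu+\alpha\notin\Omega .
\end{equation}
Let $r\ge1$ be the value on $\nu$ of the corresponding root. Let $P_\alpha$ be the minimal parabolic subgroup, with Levi subgroup $M_\alpha$, and let $R\subset\Gr_{M_\alpha}$ be the closure of the orbit of $t^\nu$. It is a connected component of $\Gr^\Omega\cap\Gr_{M_\alpha}$. It is a rational homology manifold of dimension $r$, since irreducible $sl_2$-modules have weight multiplicities one. The part of $R$ in $S_\nu$ is the point $t^\nu$. The part in $S_{\nu-\alpha}$ is an affine line $\ell$, closed in $R^\circ=R\setminus\{t^\nu\}$. It has a class $[\ell]\in H^{2r-2}(R^\circ,R^\circ\setminus\ell)$.

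Let $Y_R$ be the variety of paths in $Y$ ending in $P_\alpha^u((t))R$. The map $q:Y_R\to R$ is $M_\alpha[[t]]$-equivariant, with $q^{-1}(t^\nu)=Y_\nu$ and $q^{-1}(\ell)=Y_{\nu-\alpha}$. We define
\[
 \mathsf e:H(Y_{\nu-\alpha})\to H(Y_\nu),\qquad
 \mathsf f:H(Y_\nu)\to H(Y_{\nu-\alpha}).
\]
The map $\mathsf e$ cuts a cycle with the fibre of $q$ over a general point of $\ell$, and moves the result to $Y_\nu$ by an element of $M_\alpha[[t]]$. The choices do not matter because the stabilizer is connected. The map $\mathsf f$ sends a top component $c$ to
\[
 \mathsf f(c)=r\,\bigl[\,\overline{M_\alpha[[t]]\,c}\,\bigr]\cap q^*[\ell].
\]
Both definitions apply to any $Y$ as in Lemma~\ref{lem_index} which maps into $\Gr^\Omega$.

\begin{lemma}\label{lem_rank}
There is a constant $\kappa\ne0$, independent of $Y$, such that $\mathsf e=\kappa e_\alpha$ and $\mathsf f=\kappa^{-1}f_\alpha$.
\end{lemma}

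\begin{proof}
Up to a shift, $\cG=q_*\omega_{Y_R}$ is the restriction of $\CT_{M_\alpha}(\pi_*\omega_Y[-\delta])$ to $R$. Normalize the shift in this way. Then $\cG\in{}^pD^{\ge0}$, and
\[
 H(Y_\nu)=H^r_{t^\nu}(\cG),\qquad H(Y_{\nu-\alpha})=H^{r-2}_\ell(\cG).
\]
The group $H^{-r}(R,\cG)$ is the top homology of $Y_R$. As in Lemma~\ref{lem_index}, these three groups depend only on ${}^pH^0\cG=\CT_{M_\alpha}(\cA_Y)|_R$. Write this sheaf as $A\otimes\C_R[r]\oplus\cG'$, with $\cG'$ supported on the smaller orbits.

Cup product with the class of the point $t^\nu$ is an isomorphism $H^{-r}(R,\cG)\to H^r_{t^\nu}(\cG)=A$. Its inverse is $c\mapsto[\overline{M_\alpha[[t]]c}]$, because $q$ is a fibre bundle over the open orbit. Hence $\mathsf f(a)=r\,a\otimes[\ell]$. The map $\mathsf e$ is the Gysin map to a general point of $\ell$. So it kills $H^{r-2}_\ell(\cG')$ and sends $a\otimes[\ell]$ to $a$.

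By (S3), $\C_R[r]$ corresponds to the irreducible $\check M_\alpha$-module of highest weight $\nu$, and $\cG'$ has no weight $\nu$. Thus $e_\alpha$ and $f_\alpha$ have the same form as $\mathsf e$ and $\mathsf f$, up to nonzero constants that depend only on $R$. Finally $\mathsf e\mathsf f=r=e_\alpha f_\alpha$ on the $\nu$-weight space.
\end{proof}

Let $\mu'$ be the weight $\mu$ for the degree $d'$. We join $\mu$ to $\hat\mu'$ by moves $\nu-\alpha\to\nu$. Begin with
\[
\begin{array}{ll}
 (\dots,1,n-1,\dots)\to(\dots,0,n,\dots)&\text{at the places $d^+,d^++1$ in case (GL)},\\
 (\dots,1,1)\to(\dots,0,0)&\text{in case (O)},\\
 (\dots,1,1)\to(\dots,0,2)\to(\dots,0,0)&\text{in case (Sp)}.
\end{array}
\]
Then carry the new zeros to the front by moves $(1,0)\to(0,1)$. In case (GL) also carry the new entry $n$ to the back by moves $(n,n-1)\to(n-1,n)$. All moves satisfy (\ref{eq_move}). The initial ones have $r=n$, or $r=2$ and $r=n$ in case (Sp). All the others have $r=1$.

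Let $\tN\to\cN$ be the Springer resolution and put $W_d=\cM\times_\cN\tN$. This is the variety $Z_{(1,\dots,1)}$, and restriction to the fibre over the standard flag identifies $H(W_d)$ with $H(Y_\mu)$. Composing along the moves, we define
\[
 \ccap=\tau\,\mathsf e\cdots\mathsf e:H(W_d)\to H(W_{d'}),\qquad
 \ccup=\mathsf f\cdots\mathsf f\,\tau^{-1}:H(W_{d'})\to H(W_d).
\]
Let $\cS$ be the Springer sheaf on $\cN$. The algebra $H(\tN\times_\cN\tN)=\End\cS$ is $\C[\Sy]$. We normalize this isomorphism so that $\Sy$ acts trivially on the summand supported at $0$. We call \emph{distinguished} the last two factors of $\T^d$, or in case (GL) the last factor $V$ and the first factor $V^*$.

\begin{theorem}[Brauer duality]\label{th_brauer}
There are isomorphisms $\Phi_d:H(W_d)\to\T^d$, defined over $\Z$, under which
\begin{enumerate}
\item[1)] convolution with $\phi(g)$ is the action of $g\in G$;
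\item[2)] convolution with $H(\tN\times_\cN\tN)$ is the action of $\Sy$ by permutations of the factors;
\item[3)] $\ccap$ contracts the distinguished factors, and $\ccup$ inserts $\sum\gamma_{cc'}v_c\otimes v_{c'}$ in their place.
\end{enumerate}
\end{theorem}

\begin{proof}
We take $\Phi_d=\pm\Psi_d|_{H(Y_\mu)}$, with signs chosen below. Part 1) is Proposition~\ref{prop_skew}.

2) Put $\cG=j^*\CT_M(\cA_Y)$, an $M$-equivariant perverse sheaf on $\cN$. Lemma~\ref{lem_index}, base change and adjunction give $H(W_d)=\Hom(\cS,\cG)$. Let $s\in\Sy$ be the simple reflection attached to $\alpha=\alpha_i$, and put $P=P_\alpha\cap M$. Let $\cN_\alpha$ and $\cS_\alpha$ be the nilpotent cone and the Springer sheaf of $M_\alpha$. The Springer map factors as
\[
 \tN\xrightarrow{\ g\ }M\times_P(\cN_\alpha+\mathfrak p^u)\xrightarrow{\ h\ }\cN .
\]
The involution $s$ of $\cS$ is the direct image of an involution of $g_*\C$. On the fibre $\cN_\alpha+\mathfrak p^u$, the latter is the pullback of the Springer involution of $\cS_\alpha$ \cite{BM}. Apply adjunction for $h$, restrict to this fibre, and apply adjunction for its projection to $\cN_\alpha$. For equivariant complexes, the $*$- and $!$-restrictions to the fibre agree up to a shift. So by (\ref{eq_attr}) we obtain an $s$-equivariant map
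\[
 \Hom(\cS,\cG)\longrightarrow\Hom\bigl(\cS_\alpha,\,j^*\CT_{M_\alpha}(\cA_Y)\bigr).
\]
Restriction to the fibre over the standard flag identifies both sides with $H(Y_\mu)$, and turns this map into the identity.

Now $j^*\CT_{M_\alpha}(\cA_Y)=A_0\otimes\C_{\{0\}}\oplus A_2\otimes\C_{\cN_\alpha}[2]$. The reflection $s$ acts by $1$ on the part coming from $A_0$ and by $-1$ on the part coming from $A_2$. By (S3) these are the parts of the $\mu$-weight space which lie in trivial and in three-dimensional modules of the $sl_2$ attached to $\alpha$. We have
\[
 \Lambda^2(V\otimes\C^2)=(S^2V\otimes\Lambda^2\C^2)\oplus(\Lambda^2V\otimes S^2\C^2),
\]
and dually for $\Lambda^{2n-2}(V\otimes\C^2)$ in case (GL). So the two parts consist of the tensors which are symmetric, respectively skew, in the places $i,i+1$. Thus $s$ acts as the transposition.

3) For each of our moves, $e_\alpha$ is surjective on the integral weight spaces of $\Lambda_d$. Indeed it is an isomorphism, an exterior product or a contraction. The map $\mathsf e$ is also surjective over $\Z$: a top component of $Y_\nu$ is the image of the closure of its translates along the open part of $\ell$. Hence $\kappa=\pm1$ in Lemma~\ref{lem_rank}.

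Up to sign, the product of the $e_\alpha$ contracts the distinguished factors and shifts the other factors without changing their order. By Proposition~\ref{prop_skew}, $\ccap$ is therefore the contraction up to sign. We choose the signs of the $\Phi_d$ inductively so that it is the contraction. In the same way $\ccup$ inserts a $G$-invariant tensor, which must be a multiple of $\sum\gamma_{cc'}v_c\otimes v_{c'}$. The composite $\ccap\circ\ccup$ is the product of the numbers $r$, which is $N=\sum\gamma_{cc'}^2$. So the multiple is $1$.
\end{proof}

\section{Lagrangian construction of the $(G,\g')$-duality}\label{sec_howe}

Let $y_{ci}$, for $1\le c\le N$ and $i\in I$, be the generators of $\F$, and let $\partial_{ci}$ be the corresponding superderivations. Put
\[
 E_{ij}=\sum_cy_{ci}\partial_{cj},\qquad
 D_{ij}=\sum_{c,c'}\gamma_{cc'}\partial_{ci}\partial_{c'j},\qquad
 R_{ij}=\sum_{c,c'}\gamma_{cc'}y_{ci}y_{c'j}.
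\]
In case (GL) the indices of $E_{ij}$ lie both in $I^+$ or both in $I^-$, while $i\in I^+$ and $j\in I^-$ for the other two. The superalgebra $\g'$ is spanned by the $D_{ij}$, the $R_{ij}$ and the $E_{ij}+(-1)^{|i|}\frac N2\delta_{ij}$, where $|i|$ is the parity. Let $\F_\ba$ be the part of $\F$ of multidegree $\ba$.

Let $\epsilon_\ba\in\C[\Sy]$ be the idempotent which symmetrizes the even blocks of $\ba$ and antisymmetrizes the odd ones. Let $i_1\le\dots\le i_d$ list each $i$ exactly $a_i$ times. The map
\[
 m_\ba:v_{c_1}\otimes\dots\otimes v_{c_d}\longmapsto\frac{y_{c_1i_1}\cdots y_{c_di_d}}{\prod_ia_i!}
\]
restricts to an isomorphism $\epsilon_\ba\T^d\to\F_\ba$.

Let $\cS_\ba$ be the direct image on $\cN$ of $\C_{\cE_\ba}[\dim\cE_\ba]$. Consider the cycle in $\cE_\ba\times_\cN\tN$ on which the complete flag refines the partial flag. It defines a morphism $\cS\to\cS_\ba$, which identifies $\cS_\ba$ with the summand $\epsilon_\ba\cS$ \cite{BM,Y}. Since $H(Z_\ba)=\Hom(\cS_\ba,j^*\CT_M\cA_Y)$, convolution with this cycle is an isomorphism
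\[
 \iota_\ba:H(Z_\ba)\longrightarrow\epsilon_\ba H(W_d).
\]
For even $U$ it is the inclusion of top components given by Proposition~\ref{prop_lag}. In the same way, the top homology of $\cE_\ba\times_\cN\cE_{\ba'}$ is identified with $\epsilon_{\ba'}\C[\Sy]\epsilon_\ba$, and the maps $\iota$ carry convolution to the action of $\C[\Sy]$.

Through the maps $m_\ba$, the operator $E_{ij}:\F_\ba\to\F_{\ba'}$ is given by an element of $\epsilon_{\ba'}\C[\Sy]\epsilon_\ba$ independent of $V$. Let $\mathsf E_{ij}$ be convolution with the corresponding cycle. Up to normalization these are the cycles of Ginzburg \cite{G} and Yang \cite{Y}. For adjacent $i,j$ the element is a multiple of $\epsilon_{\ba'}\epsilon_\ba$, so the cycle is supported on pairs of flags with a common refinement.

Enlarge $I$ by two even indices $\bullet<\circ$. We place them last, except in case (GL), where $\bullet$ is last in $I^+$ and $\circ$ is first in $I^-$. Adding zero entries to $\ba$ does not change $Z_\ba$. Let $\ba^\sharp$ be $\ba$ with the entries $a_\bullet=a_\circ=1$ added. By Theorem~\ref{th_brauer}, $\ccap$ and $\ccup$ intertwine $\epsilon_{\ba^\sharp}$ and $\epsilon_\ba$. So they restrict, through $\iota$, to maps between $H(Z_{\ba^\sharp})$ and $H(Z_\ba)$. We define operators on $H(Z)$ by
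\begin{equation}\label{eq_ops}
 \mathsf D_{ij}=\ccap\circ\mathsf E_{\bullet i}\circ\mathsf E_{\circ j},\qquad
 \mathsf R_{ij}=\mathsf E_{i\bullet}\circ\mathsf E_{j\circ}\circ\ccup .
\end{equation}

\begin{theorem}[$(G,\g')$-duality]\label{th_main}
Let $G$ be $GL_n$, $O_n$ or $Sp_{2n}$ with $n\ge1$, and let $U$ be arbitrary. The map
\[
 \Phi=\bigoplus_\ba m_\ba\Phi_d\,\iota_\ba:H(Z)\longrightarrow\F
\]
is an isomorphism. It carries convolution with $\phi(g)$ to the action of $g\in G$, and it carries $\mathsf E_{ij},\mathsf D_{ij},\mathsf R_{ij}$ to $E_{ij},D_{ij},R_{ij}$. If $U$ is even, it takes the top components of $Z$ to a basis of the $\Z$-span of the divided monomials $\prod y_{ci}^{k_{ci}}/k_{ci}!$.
\end{theorem}

\begin{proof}
By parts 1) and 2) of Theorem~\ref{th_brauer}, $\Phi_d\iota_\ba$ is a $G$-isomorphism onto $\epsilon_\ba\T^d$. So $\Phi$ is a $G$-isomorphism, and it carries $\mathsf E_{ij}$ to $E_{ij}$. This also holds for the enlarged index set. By part 3), $\ccap$ and $\ccup$ become the operators $D_{\bullet\circ}$ and $R_{\bullet\circ}$ between $\F_{\ba^\sharp}$ and $\F_\ba$. The new variables are even. Hence, on polynomials which do not involve them,
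\[
 D_{\bullet\circ}E_{\bullet i}E_{\circ j}=D_{ij},\qquad
 E_{i\bullet}E_{j\circ}R_{\bullet\circ}=R_{ij}.
\]
This proves the assertion about the operators (\ref{eq_ops}).

If $U$ is even, $\iota_\ba$ sends the top components of $Z_\ba$ to a part of the basis of $H(W_d)$. So $\Phi_d\iota_\ba$ maps their $\Z$-span onto the set of all integral tensors in $\epsilon_\ba\T^d$. This lattice is spanned by orbit sums of basis tensors, and $m_\ba$ sends the orbit sums to the divided monomials.
\end{proof}

It remains to locate the isotypic components. If $V_\sigma$ occurs in $\Lambda_d$, let $\lambda=\lambda_d(\sigma)$ be the highest weight of the irreducible $\kk$-module $\Hom_G(V_\sigma,\Lambda_d)$. This matches such $\sigma$ with the orbits in $\Gr^\Omega$. Put
\[
 Y_d^\sigma=\pi^{-1}(t^\lambda),\qquad X_\ba^\sigma=X_\ba^\lambda,\qquad X^\sigma=\bigsqcup_\ba X_\ba^\sigma .
\]
If $V_\sigma$ does not occur in $\Lambda_d$, we let $X_\ba^\sigma$ be empty in degree $d$.

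\begin{theorem}\label{th_iso}
\begin{enumerate}
\item[1)] If $V_\sigma$ occurs in $\Lambda_d$, then $H(Y_d^\sigma)\cong V_\sigma$. The $\sigma$-isotypic component of $H(Z_\ba)$ is $H(Y^\sigma_d)\otimes H(X^\sigma_\ba)$.
\item[2)] Let $A\subset\Gr^\Omega$ be a closed union of orbits. The top components of $Z_\ba$ lying over $A$ form a basis of the sum of the isotypic components whose orbits lie in $A$. Those whose generic point lies over the orbit of $\sigma$ correspond to pairs of top components of $Y_d^\sigma$ and $X^\sigma_\ba$.
\item[3)] The operators $\mathsf E_{ij},\mathsf D_{ij},\mathsf R_{ij}$ are defined on $H(X^\sigma)$ by the same constructions, with $\tau$ the identity. They make it a $\g'$-module isomorphic to $\Hom_G(V_\sigma,\F)$. So the top components of $X^\sigma$ form a weight basis of $L_\sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop_skew}, $\cA_Y=\bigoplus_\sigma V_\sigma\otimes\IC_{\lambda_d(\sigma)}$, compatibly with $\phi$. So 1) and 2) follow from Lemma~\ref{lem_index} and Proposition~\ref{prop_dim}.

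For 3), replace $Y$ by $\overline{\Gr^\lambda}$ with $\lambda=\lambda_d(\sigma)$. Then $\cA_Y$ becomes $\IC_\lambda$, whose cohomology is $\Hom_G(V_\sigma,\Lambda_d)$, and $H(Z_\ba)$ becomes $H(X_\ba^\sigma)$. Lemma~\ref{lem_rank} holds with the same constants. The proof of part 2) of Theorem~\ref{th_brauer} applies without change.

It remains to supply $\tau$. A lattice in $\Gr^\Omega\cap S_{\hat b}$ is the direct sum of a lattice of degree $d'$ and a fixed lattice in the remaining coordinates. In case (O), for example, it contains $w_1,w_2,t^nw_1^*,t^nw_2^*$. These span a unimodular sublattice for the rescaled form, which therefore splits off. Case (Sp) is the same, and in case (GL) one splits off $w_1$ and $t^nw_d$.

If $V_\sigma$ does not occur in $\Lambda_{d'}$, then no $\hat b$ is a weight of $\IC_\lambda$, and there is nothing to identify. Otherwise the weights $\hat b$ make up the extreme eigenspace for the centre of $\check M'$, so that $\lambda=\hat\lambda'$ with $\lambda'=\lambda_{d'}(\sigma)$. The splitting then identifies
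\[
 \overline{\Gr^\lambda_d}\cap S_{\hat b}=\overline{\Gr^{\lambda'}_{d'}}\cap S_b ,
\]
and we let $\tau$ be the identity on cycles. By (S3) for $M'$, it is an isomorphism of irreducible modules over $\kk_{d'}$. By Schur's lemma we can scale the isomorphisms $H^\bullet(\IC_\lambda)\cong\Hom_G(V_\sigma,\Lambda_d)$, inductively in $d$, so that $\tau$ becomes the identity.

The proofs of Theorems~\ref{th_brauer} and \ref{th_main} now identify $H(X^\sigma)$, together with its operators, with $\Hom_G(V_\sigma,\F)$. By (\ref{eq_howe}) this is $L_\sigma$ if $V_\sigma$ occurs in $\F$, and zero otherwise.
\end{proof}

\begin{remark}
In cases (GL) and (O) with even $U$, every irreducible component of $Z$ is a top component, and the components are indexed by monomials as in \cite{W}. To see this, take the limit under the centre of the Levi subgroup of type $\ba$. By (\ref{eq_attr}), $Z^0_\ba$ consists of the paths whose end point tends to $t^\mu$. Since $Y$ is smooth, $Z^0_\ba$ is partitioned into affine bundles over the connected components of the product of the varieties of $n$-step flags in the $\C^{a_i}$. These components are indexed by the nonnegative integral matrices with $n$ rows and column sums $\ba$. There are $\dim\F_\ba$ of them, so by Theorem~\ref{th_main} all the bundles have top dimension. Part 2) of Theorem~\ref{th_iso} thus gives a geometric Robinson--Schensted--Knuth correspondence for $(O_n,sp_{2m})$ and $(GL_n,gl_{p+q})$.
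\end{remark}

\begin{example}
Take the pair $(O_n,sp_2)$ with $n\ge2$, in degree $2$. In Example~\ref{ex_orth} we have $x=0$, so $X$ is the line $\Lambda^2\C^2$. Its two strata are $\xi=0$ and $\xi\ne0$. Over $\xi\neq0$ the fibre of $Z$ is a point, which accounts for the trivial representation. Over $\xi=0$ lie $\binom{n+1}2-1$ projective curves, and they form a basis of the harmonic quadrics. The Laplacian kills these curves and sends the remaining component to $1$.
\end{example}

\end{document}
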